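\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\Var}{Var}

\title{A superquadratic expander in three variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that there is an expander in three variables with exponent strictly greater than $2$. Fewer variables cannot achieve this, and the earlier examples needed at least four. Precisely, every finite $A\subset\R$ satisfies
\[
|\{c(a+c)(b+c):a,b,c\in A\}|\gg_\e |A|^{2+\frac29-\e}
\]
for all $\e>0$. The method also gives an inverse theorem for sets which determine few ratios $(a-c)/(b-c)$.
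\end{abstract}
\maketitle

\section{Introduction}

For positive quantities, $X\ll Y$ and $Y\gg X$ both mean that $X\le CY$, where the constant $C$ depends only on the parameters shown as subscripts. In a statement about a set $A$, we write $X\gtrsim Y$ if $X\gg_\e |A|^{-\e}Y$ for every $\e>0$. Logarithms are natural, and $\log^+t=\max\{\log t,0\}$.

A function $f$ of several variables is an \textit{expander} with exponent $\gamma>1$ if $|f(A,\dots,A)|\gtrsim|A|^\gamma$ for all finite $A\subset\R$. It is \textit{superquadratic} if one can take $\gamma>2$. Incidence geometry reaches the exponent $2$ in several ways. For instance, Jones \cite{J} proved that the set
\[
R[A]:=\left\{\frac{a-c}{b-c}:a,b,c\in A,\ a,b\ne c\right\}
\]
satisfies
\begin{equation}\label{jones}
|R[A]|\gg\frac{|A|^2}{\log|A|}.
\end{equation}

Passing this threshold is harder. Balog, Roche-Newton and Zhelezov \cite{BRZ} did so with six variables, obtaining the exponent $2+\frac18$ for $(A-A)(A-A)(A-A)$. With four variables, Rudnev \cite{R} obtained $2+\frac2{11}$ for the cross-ratio, and Roche-Newton and Warren \cite{RW} obtained $2+\frac1{14}$ for $(ab-cd)/(a-c)$. See \cite{HRS} for an application of superquadratic growth to dot products, and \cite{GK} for polynomials in many variables.

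A function of two variables takes at most $|A|^2$ values, so the remaining question is whether three variables suffice. As far as we know, no exponent beyond the one in \eqref{jones} had been proved for any function of three variables. Natural examples can even fail to be quadratic. Following the disproof of the sum-product conjecture over $\R$ in \cite{BSSZ}, Roche-Newton, Schildkraut and Warren \cite{RSW} found large sets with $|AA+A|\le|A|^{2-c}$, where $c>0$ is absolute.

Our main theorem answers the question.

\begin{theorem}\label{thm:main}
Every finite set $A\subset\R$ satisfies
\[
|\{c(a+c)(b+c):a,b,c\in A\}|\gtrsim|A|^{2+\frac29}.
\]
\end{theorem}

The example $A=\{1,\dots,n\}$ shows that the degree is also the least possible for a polynomial with rational coefficients. We do not expect the value $\frac29$ to be optimal.

\subsection{Sketch of the proof of Theorem \ref{thm:main}}

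The plan has a parallel in the work of Murphy, Roche-Newton and Shkredov \cite{MRNS}. Their key idea is that, whatever the structure of $A$, one can control the multiplicative energy of a \emph{typical} shift $A+c$. They do this by averaging over $c$ and counting collinear triples in $A\times A$. Like them, we obtain an expander by trapping one energy between an upper and a lower bound.

Let $n=|A|$, and let $X$ be the set in Theorem \ref{thm:main}. The energy that we trap is that of $X$ itself, or more accurately of its popular part $P$. Two lemmas are needed.

The first (Lemma \ref{lem:shift}) says that, once a few elements are deleted, a typical shift has nearly minimal multiplicative energy with \emph{every} set of polynomial size. That set may depend on the shift, so the bound can be applied twice to $c(A+c)(A+c)$. This gives $E^\times(P)\le|X|^3n^{-2+o(1)}$.

In the other direction, any $a_1,a_2,b_1,b_2,c\in A$ give four numbers $x_{ij}=c(a_i+c)(b_j+c)$ with $x_{11}x_{22}=x_{12}x_{21}$. The second lemma (Lemma \ref{lem:rect}) implies that these $n^5$ choices produce at least $n^{14/3-o(1)}$ different solutions. It uses collinear triples and an incidence bound for conics, and it is the only place where the factor $c$ matters. Comparing the two estimates gives $|X|^3\gtrsim n^{20/3}$.

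The proof of the first lemma is arithmetic, and its strategy is taken from OpenAI's proof of the weak pinned distance conjecture \cite{O}. As in that paper, we move to a number field, turn the product formula into an identity for pairs of points sharing a cell, handle small cells by passing to subsets, and handle large cells by positivity. The statement needed here concerns arbitrary multiplicative relations rather than equal distances. We reach it through an entropy functional whose extremal distributions have a spectral gap.

\subsection{A further result}

Both arithmetic and geometric progressions satisfy $|R[A]|\ll|A|^2$. The same method shows that any set which comes close to equality in \eqref{jones} resembles one of these examples, in the sense of energy.

\begin{theorem}\label{thm:inverse}
Let $A\subset\R$ be finite, and suppose that $|R[A]|\le K|A|^2$ with $K\ge1$. Then
\[
E^+(A)\gtrsim\frac{|A|^3}{K^9}\qquad\text{or}\qquad E^\times(A-s)\gtrsim\frac{|A|^3}{K^6}\ \text{ for some }s\in\R.
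\]
\end{theorem}

\subsection{The structure of the paper}

Section \ref{sec:prelim} collects notation and tools. The two main lemmas occupy Sections \ref{sec:shift} and \ref{sec:rect}. Theorems \ref{thm:main} and \ref{thm:inverse} are deduced in Sections \ref{sec:main} and \ref{sec:inverse}. Two analytic lemmas are proved in the appendix.

\section{Notation and preliminary results}\label{sec:prelim}

The energies $E^+(X)$ and $E^\times(X)$ count the solutions in $X$ to $x_1+x_2=x_3+x_4$ and $x_1x_2=x_3x_4$ respectively. For finite $X,Y\subset\R^*$, let $r_{Y/X}(u)$ be the number of $(x,y)\in X\times Y$ with $y/x=u$. Convolution is always multiplicative, so that $E^\times(X)=\|1_X*1_X\|_2^2$ for $X\subset\R^*$.

We use two incidence bounds. The first is a standard case of the Szemer\'edi--Trotter Theorem \cite{ST}.

\begin{lemma}\label{lem:ST}
Let $A\subset\R$ have $n$ elements and let $2\le k\le n$. Then $O(n^4/k^3)$ lines contain $k$ or more points of $A\times A$. In particular, $A\times A$ contains $O(n^4\log n)$ triples of distinct collinear points.
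\end{lemma}

The second is a case of the theorem of Pach and Sharir \cite{PS}.

\begin{lemma}\label{lem:PS}
Take $N_1$ points and $N_2$ irreducible conics in $\R^2$, such that any two of the points lie together on at most four of the conics. Then there are $O((N_1N_2)^{2/3}+N_1+N_2)$ incidences.
\end{lemma}

Next we recall heights; see \cite[Chapter 1]{BG}. Let $\K$ be a number field. For each place $v$, let $|\cdot|_v$ extend the ordinary or a $p$-adic absolute value of $\mathbb Q$, and put $n_v=[\K_v:\mathbb Q_v]/[\K:\mathbb Q]$. Set $\delta_v=1$ for archimedean $v$ and $\delta_v=0$ otherwise. Then $\sum_vn_v\delta_v=1$, and the product formula says that $\sum_vn_v\log|z|_v=0$ for $z\in\K^*$. The height
\[
h(z)=\sum_vn_v\log^+|z|_v=\frac12\sum_vn_v\bigl|\log|z|_v\bigr|
\]
satisfies $h(z/z')\le h(z)+h(z')$ and $h(1-z)\le h(z)+\log2$.

All random variables below take finitely many values. For laws $\lambda,\mu$ on $\K^*$, let $h(\lambda,\mu)=\E\,h(u/u')$, where $u$ and $u'$ are independent with laws $\lambda$ and $\mu$. Then
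\begin{equation}\label{negtype}
h(\lambda,\lambda)+h(\mu,\mu)\le2h(\lambda,\mu).
\end{equation}
Indeed, the difference between the two sides is $\sum_vn_v\int(F_v-G_v)^2$, where $F_v$ and $G_v$ are the distribution functions of $\log|u|_v$ and $\log|u'|_v$.

Finally, let $H$ denote Shannon entropy and $I$ mutual information. Fix $0<\e<1$. If $p$ is the law of a pair $(x,y)$ of non-zero numbers, we always write $u=y/x$, and we define
\begin{align*}
\Phi(p)&=(2-\e)H(x,y)-H(x)-H(y)-H(u)\\
&=H(u\mid x)+H(u\mid y)-H(u)-\e H(x,y).
\end{align*}
Given another random variable $w$, let $\Phi(x,y\mid w)$ be the average of $\Phi$ over the conditional laws of $(x,y)$. The two formulas show that, for any random variable $J$,
\begin{equation}\label{trivial}
\Phi(p)\le H(u),\qquad\Phi(x,y\mid w)\le\Phi(x,y\mid w,J)+2H(J).
\end{equation}

Call $p$ \textit{stable} if $\Phi(p)\ge\sum_it_i\Phi(p_i)$ whenever $p=\sum_it_ip_i$ is a finite convex combination of laws. Every law $p$ is such a combination of stable laws with $\sum_it_i\Phi(p_i)\ge\Phi(p)$. To see this, choose a combination maximising $\sum_it_i\Phi(p_i)$. One exists because the graph of $\Phi$ over the laws on the support of $p$ has compact convex hull.

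\begin{lemma}\label{lem:stable}
Let $p$ be a stable law on $\K^*\times\K^*$. Let $\lambda$ be the law of $u$, and let $\lambda_x,\lambda_y$ be its conditional laws given $x$ and given $y$. Then there are real numbers $\alpha_v,\beta_v$ such that
\begin{equation}\label{spread}
\sum_vn_v\,\E\Bigl(\bigl|\log|x|_v-\alpha_v\bigr|+\bigl|\log|y|_v-\beta_v\bigr|\Bigr)\le\frac4\e\,h(\lambda,\lambda).
\end{equation}
Moreover,
\begin{equation}\label{contract}
\frac12\E\bigl(h(\lambda_x,\lambda_x)+h(\lambda_y,\lambda_y)\bigr)\le\Bigl(1-\frac{\e^2}{36}\Bigr)h(\lambda,\lambda).
\end{equation}
\end{lemma}

The proof is in the appendix.

\section{A bound on the multiplicative energies of a typical shift}\label{sec:shift}

Here is the first main lemma. It plays the role of the averaged energy bound in \cite[Section 3]{MRNS}.

\begin{lemma}\label{lem:shift}
Let $0<\e<1$, and let $B\subset\R$ have $m\ge2$ elements. There are sets $U_c\subset(B-c)\setminus\{0\}$, for $c\in B$, with $\sum_c|U_c|\ge(1-\e)m(m-1)$ and the following property. For all $c\in B$, all finite $X,Y\subset\R^*$ and all $\tau\ge1$,
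\[
|\{u\in U_c:r_{Y/X}(u)\ge\tau\}|\ll_\e\frac{m^\e(|X||Y|)^{1+\e}}{\tau^2}.
\]
\end{lemma}

It will follow from an entropy inequality, whose constant does not depend on the field.

\begin{prop}\label{prop}
For $0<\e<1$ there is $C(\e)>0$ such that the following holds. Let $B$ be a set of $m\ge2$ elements of a number field $\K$, and let $(a,c)$ be a uniformly random pair of distinct elements of $B$. Let $x,y\in\K^*$ and $w$ be random variables such that $y/x=a-c$ and $w$ determines $c$. Then
\[
\Phi(x,y\mid w)\le\e\log m+C(\e).
\]
\end{prop}

Until the proposition is proved, we keep its notation and assume that $m\ge m_0(\e)$ is sufficiently large. Let $\mu_c$ be the uniform law on $(B-c)\setminus\{0\}$, and put
\[
W_c=h(\mu_c,\mu_c),\qquad W=1+\E\,W_c.
\]

\begin{lemma}\label{lem:W}
There is an absolute constant $0<\gamma_0<1$ such that $W_c\ge\gamma_0\e^2W$ for all but at most $\e m/3$ elements $c\in B$.
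\end{lemma}

\begin{proof}
Fix $d\in B$. For $c\ne d$ we have
\[
W_c\le\frac2{m-1}\sum_{a\ne c,d}h\Bigl(\frac{a-c}{d-c}\Bigr)\le\frac2{m-1}\sum_{a\ne c,d}h\Bigl(\frac{a-d}{c-d}\Bigr)+2\log2.
\]
Averaging over $c$ gives $W\le2W_d+3$. It is therefore enough to show that every $B'\subset B$ with $|B'|\ge\e m/3$ contains some $c$ with $W_c\gg\e^2$.

Among four distinct complex numbers, some three form an angle of at least $90^\circ$. These three can be labelled so that $|a-c|\ge\sqrt2\,|b-c|$. Hence, at each archimedean place, this inequality holds for at least $1/24$ of the ordered triples of distinct elements of $B'$. The mean of $h((a-c)/(b-c))$ over these triples is thus $\gg1$, and so the mean of $W_c$ over $B'$ is $\gg\e^2$.
\end{proof}

Now set
\[
\eta=\frac{\gamma_0\e^5}{2000},\qquad\theta=\frac12\exp\Bigl(-\frac{128}{\eta\e^2}\Bigr)\le\frac\eta8.
\]
For $a\in B$, let $r_v(a)$ be the $\lceil\theta m\rceil$-th smallest of the $m-1$ distances $|a-b|_v$ with $b\in B\setminus\{a\}$. The argument splits according to the size of
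\[
M=\E\sum_vn_v\log^+\frac{r_v(a)}{|a-c|_v}.
\]
When $M$ is large, we can pass to a subset of $B$ at little cost.

\begin{lemma}\label{lem:descent}
Suppose that $M\ge\eta W$, and that all conditional laws of $(x,y)$ given $w$ are stable. Then there is a random proper subset $J\subset B$ such that, given $J$, the pair $(a,c)$ is a uniformly random pair of distinct elements of $J$, and
\[
\Phi(x,y\mid w)\le\Phi(x,y\mid w,J)+\e\,\E\log\frac m{|J|}.
\]
\end{lemma}

\begin{proof}
\emph{Construction of $J$.} For each place $v$ and each $t\in\R$, put a measure on the closed discs of radius $e^t$. At a non-archimedean place these discs partition $\K$, and we use counting measure. At an archimedean place we embed $\K$ in $\mathbb C$ and use area measure on the centres, divided by $\pi e^{2t}$. The discs containing one given point have mass $1$. Those containing two points at distance $d$ have mass $\phi_v(de^{-t})$, where $\phi_v=1_{[0,1]}$ in the first case and
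\[
1-s\le\phi_v(s)\le1_{[0,2]}(s)
\]
in the second. Integrating with respect to $dt$ gives a measure $\omega_v$ on discs of all radii.

For $Z\subsetneq B$ with $|Z|\ge2$, define
\[
\omega(Z)=\sum_vn_v\,\omega_v\{D:D\cap B=Z\}.
\]
The bounds on $\phi_v$ show that each term is finite. A term vanishes if $v$ is non-archimedean and all non-zero differences in $B$ are units at $v$, so the sum is finite too. For any two pairs of distinct elements,
\begin{align*}
\sum_{Z\ni a,c}\omega(Z)-\sum_{Z\ni a',c'}\omega(Z)
&=\sum_vn_v\int\bigl(\phi_v(|a-c|_ve^{-t})-\phi_v(|a'-c'|_ve^{-t})\bigr)\,dt\\
&=\sum_vn_v\log\frac{|a'-c'|_v}{|a-c|_v}=0,
\end{align*}
because the discs containing all of $B$ cancel. Thus $\Omega=\sum_{Z\ni a,c}\omega(Z)$ does not depend on the pair.

A disc which contains $a$ and has diameter less than $r_v(a)$ contains at most $2\theta m$ points of $B$. If $d=|a-c|_v<r_v(a)$, then the discs of this kind which also contain $c$ have measure at least $\log(r_v(a)/d)-2\delta_v$. At each place, the event $d<r_v(a)$ has probability at most $2\theta$. Therefore
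\begin{equation}\label{gain}
\E\sum_{Z\ni a,c}\omega(Z)\log\frac m{|Z|}\ge(M-4\theta)\log\frac1{2\theta}\ge\frac{64W}{\e^2}.
\end{equation}
In particular $\Omega>0$. Given $(a,c,x,y,w)$, choose $J$ to equal $Z\ni a,c$ with probability $\omega(Z)/\Omega$. This probability is the same for all pairs in $Z$, so $(a,c)$ is uniform given $J$. The left side of \eqref{gain} equals $\Omega\,\E\log(m/|J|)$.

\emph{The cost of revealing $J$.} By the second formula for $\Phi$,
\begin{align}
\Phi(x,y\mid w)-\Phi(x,y\mid w,J)
&\le I(u;J\mid x,w)+I(u;J\mid y,w)-I(u;J\mid w)\nonumber\\
&=\frac1\Omega\,\E_w\sum_{Z\ni c}\omega(Z)\,L(a\in Z).\label{loss}
\end{align}
Here, with all probabilities conditioned on the value of $w$, we define for an event $S$
\[
L(S)=\E\left(1_S\log\frac{\PP(S)}{\PP(S\mid x)\PP(S\mid y)}\right).
\]

Fix $w$, and hence $c$. We need two bounds for $L$. Since $t\log(1/t)\le1-t$,
\begin{equation}\label{L1}
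L(S)\le2(1-\PP(S)).
\end{equation}
Also, if $S\subset S_1\cup S_2$, where $S_1$ is determined by $x$ and $S_2$ by $y$, then
\begin{equation}\label{L2}
L(S)\le3\PP(S_1)+3\PP(S_2).
\end{equation}
Indeed, on $S\cap S_1$ the logarithm is at most $1/\PP(S\mid x)+\PP(S)/\PP(S\mid y)$. This part therefore contributes at most $\PP(S_1)+\PP(S)$. By symmetry, the rest contributes at most $\PP(S_2)+\PP(S)$.

As $L$ vanishes on null and on certain events, the sum over $Z$ in \eqref{loss} equals $\sum_vn_v\int_{D\ni c}L(a\in D)\,d\omega_v$. Take $\alpha_v,\beta_v$ from Lemma \ref{lem:stable}, and write
\[
t_v=\beta_v-\alpha_v,\qquad N_v=\bigl|\log|x|_v-\alpha_v\bigr|+\bigl|\log|y|_v-\beta_v\bigr|.
\]
Then $\bigl|\log|a-c|_v-t_v\bigr|\le N_v$.

The discs of radius at least $e^{t_v}$ which contain $c$ and miss $a$ have measure at most $N_v+\delta_v$. By \eqref{L1}, these radii contribute at most $2(\E N_v+\delta_v)$ to the integral. If a disc of radius $e^{t_v-t}$ contains both $a$ and $c$, then one of the two terms of $N_v$ is at least $(t-\delta_v)/2$. Applying \eqref{L2} and integrating over $t>0$, we see that the smaller radii contribute at most $6(\E N_v+\delta_v)$.

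Let $\lambda$ be the law of $u$ given $w$. By \eqref{spread} and \eqref{negtype}, the sum over $Z$ is at most
\[
\frac{32}\e h(\lambda,\lambda)+8\le\frac{64}\e h(\lambda,\mu_c)+8.
\]
For each $c$, the average of $\lambda$ over $w$ is $\mu_c$. So \eqref{loss} is at most $64W/(\e\Omega)$, and comparison with \eqref{gain} finishes the proof.
\end{proof}

When $M$ is small, the height is close to a positive semidefinite kernel. For distinct $a,b\in B$, put
\[
M(a,b)=\sum_vn_v\log^+\frac{\max\{r_v(a),r_v(b)\}}{|a-b|_v},\qquad
\Delta(a,b)=\sum_vn_v\log^+\frac{|a-b|_v}{r_v(a)}.
\]

\begin{lemma}\label{lem:kernel}
For each $c\in B$ there is a real positive semidefinite matrix $\kappa$, indexed by $B\setminus\{c\}$, such that $\kappa(a,a)\le\Delta(a,c)+\log(1/\theta)+2\theta$ and
\[
-M(a,b)-2\theta\le\kappa(a,b)-h\Bigl(\frac{a-c}{b-c}\Bigr)\le2\theta\qquad(a\ne b).
\]
\end{lemma}

This is also proved in the appendix. We now play it against \eqref{contract}.

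\begin{lemma}\label{lem:end}
Suppose that $M<\eta W$. Then there are a constant $C_1(\e)>0$ and a set $G$ of pairs, with $\PP((a,c)\notin G)\le\e$, such that the following holds for every $c\in B$. If $p$ is a law on $\K^*\times\K^*$ under which $u$ lies in $G_c=\{a-c:(a,c)\in G\}$, then $\Phi(p)\le C_1(\e)$.
\end{lemma}

\begin{proof}
For each $a$ and $v$, at least $\theta m$ elements $b\ne a$ satisfy $|a-b|_v\le r_v(a)$. Hence
\[
\Delta(a,c)\le\frac1{\theta m}\sum_{b\ne a}h\Bigl(\frac{c-a}{b-a}\Bigr),
\]
and so $\E\,\Delta(a,c)\le W/\theta$. Also $\E\,M(a,c)\le2M<2\eta W$. Let $G$ consist of the pairs for which
\[
W_c\ge\gamma_0\e^2W,\qquad\Delta(a,c)+\E_{b\ne c}\Delta(b,c)\le\frac{6W}{\e\theta},\qquad\E_{b\ne a}M(a,b)\le\frac{6\eta W}\e.
\]
By Lemma \ref{lem:W} and Markov's inequality, each condition fails with probability at most $\e/3$.

Fix $c$ with $G_c\ne\emptyset$ and write $\mu=\mu_c$. Identify $a$ with $a-c$, and regard $\kappa$ as a bilinear form on measures. There is $\Theta=\Theta(\e)\ge1$ such that the diagonal of $\kappa$ is at most $\Theta W$, both on $G_c$ and on average over $\mu$. Thus every law $\nu$ on $G_c$ satisfies
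\begin{align*}
\kappa(\nu,\nu)&\le h(\nu,\nu)+2\theta+\Theta W\|\nu\|_2^2,\\
\kappa(\nu,\mu)&\ge h(\nu,\mu)-2\theta-6\eta W/\e,\\
\kappa(\mu,\mu)&\le W_c+2\theta+\Theta W/(m-1).
\end{align*}
Put $s=1-\e^2/36$. We have $\kappa(\nu-s\mu,\nu-s\mu)\ge0$, and we may assume $\Theta/(m-1)\le\eta$. It follows that
\begin{equation}\label{positive}
h(\nu,\nu)\ge2s\,h(\nu,\mu)-s^2W_c-\frac{14\eta W}\e-\Theta W\|\nu\|_2^2.
\end{equation}

Let $C_1=\log(\Theta/\eta)$, and suppose that $\Phi(p)>C_1$. Replace $p$ by a law maximising $\Phi$ among the laws on its support. The new $p$ is stable. Write $p(x),p(y),p(u)$ for its marginal probabilities. By Lagrange multipliers, $\log\bigl(p(x)p(y)p(u)/p(x,y)^{2-\e}\bigr)$ is constant on the support of $p$. Its mean is $\Phi(p)$, and so $p(x,y)^2\le e^{-C_1}p(x)p(y)p(u)$. In the notation of Lemma \ref{lem:stable},
\[
\E\|\lambda_x\|_2^2=\sum_{x,y}\frac{p(x,y)^2}{p(x)}\le e^{-C_1}\sum_{y,u}p(y)p(u)=\frac\eta\Theta,
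\]
and likewise for $\lambda_y$.

Average \eqref{positive} over $\nu=\lambda_x$ and $\nu=\lambda_y$. Using \eqref{contract} and then \eqref{negtype}, we get
\begin{align*}
s\,h(\lambda,\lambda)&\ge2s\,h(\lambda,\mu)-s^2W_c-15\eta W/\e\\
&\ge s\,h(\lambda,\lambda)+s(1-s)W_c-15\eta W/\e.
\end{align*}
Hence $\gamma_0\e^4/72\le15\eta/\e$, contrary to the choice of $\eta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
Take $C(\e)=\max\{\log m_0,C_1+2\}$ and use induction on $m$. For $m<m_0$ the claim follows from \eqref{trivial}, so let $m\ge m_0$.

If $M<\eta W$, let $J$ be the indicator of the event $(a,c)\in G$. Then \eqref{trivial} and Lemma \ref{lem:end} give
\[
\Phi(x,y\mid w)\le\Phi(x,y\mid w,J)+2\le C_1+\e\log m+2.
\]

If $M\ge\eta W$, refine $w$ so that all conditional laws of $(x,y)$ are stable. This can be done without decreasing $\Phi(x,y\mid w)$. Take $J$ from Lemma \ref{lem:descent}. The induction hypothesis, applied to each value of $J$, gives $\Phi(x,y\mid w,J)\le\e\,\E\log|J|+C(\e)$. The inequality in Lemma \ref{lem:descent} now completes the induction.
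\end{proof}

The proposition also holds with $\R$ in place of $\K$. Indeed, list $0$, the elements of $B$ and all values of $x$, $y$ and $u$. These numbers and the inverses of their non-zero differences generate a $\mathbb Q$-algebra. By the Nullstellensatz, it has a homomorphism to a number field. This map is injective on the list, so it preserves the hypotheses and all the entropies.

\begin{proof}[Proof of Lemma \ref{lem:shift}]
Define $\Phi$ with the parameter $\e^2$, and let $T=\e\log m+C(\e^2)/\e$. Call a non-empty set $U$ \textit{bad} if there is a law $p_U$ on $\R^*\times\R^*$ with $\Phi(p_U)\ge T$ under which $u$ is uniform on $U$. For each $c$, remove bad subsets from $(B-c)\setminus\{0\}$ one at a time until none remains. Let $U_c$ be what is left.

Choose $(a,c)$ as in Proposition \ref{prop}. If $a-c$ lies in a removed set $U$, put $w=(c,U)$ and draw $(x,y)$ from $p_U$ conditioned on $u=a-c$. Otherwise put $w=(c,a)$ and $(x,y)=(1,a-c)$. Given $w$, the law of $(x,y)$ is $p_U$ in the first case and a point mass in the second. Therefore
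\[
T\cdot\PP(a-c\notin U_c)\le\Phi(x,y\mid w)\le\e^2\log m+C(\e^2)=\e T,
\]
which is the required bound on $\sum_c|U_c|$.

Now suppose that $U=\{u\in U_c:r_{Y/X}(u)\ge\tau\}$ is non-empty. Choose $u\in U$ uniformly, and then choose uniformly one of its representations $(x,y)\in X\times Y$. Then $H(x,y)\ge\log(\tau|U|)$. Since $U$ is not bad,
\[
(\tau|U|)^{2-\e^2}\le e^T|X||Y||U|.
\]
As $\tau|U|\le|X||Y|$, the lemma follows.
\end{proof}

\begin{cor}\label{cor:conv}
In the setting of Lemma \ref{lem:shift}, let $U$ be a subset of $U_c$ or of $U_c^{-1}$. If $g:\R^*\to\mathbb Z_{\ge0}$ satisfies $\sum_xg(x)\le m^4$, then
\[
\|1_U*g\|_2\ll_\e m^{1/2+6\e}\|g\|_2.
\]
\end{cor}

\begin{proof}
Suppose that $|X|\le m^4$ and $|Y|\le m^5$. Note that $r_{Y/X}(1/u)=r_{X/Y}(u)$. Summing Lemma \ref{lem:shift} over dyadic $\tau$ and applying the Cauchy--Schwarz inequality gives
\[
\langle1_U*1_X,1_Y\rangle=\sum_{u\in U}r_{Y/X}(u)\ll_\e m^{1/2+5\e}(|X||Y|\log m)^{1/2}.
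\]
Split each of $g$ and $g'=1_U*g$ into $O(\log m)$ dyadic level sets. We obtain $\|g'\|_2^2=\langle1_U*g,g'\rangle\ll_\e m^{1/2+6\e}\|g\|_2\|g'\|_2$.
\end{proof}

\section{A bound on coincidences between rectangles}\label{sec:rect}

We turn to the second main lemma.

\begin{lemma}\label{lem:rect}
Let $A\subset\R$ have $n\ge2$ elements. The system
\begin{equation}\label{system}
c(a_i+c)(b_j+c)=c'(a_i'+c')(b_j'+c')\ne0\qquad(i,j\in\{1,2\})
\end{equation}
has $O(n^{16/3}\log^2n)$ solutions in $A^{10}$ with $a_1\ne a_2$ and $b_1\ne b_2$.
\end{lemma}

\begin{proof}
In a solution, the non-zero numbers
\[
t=\frac{a_i'+c'}{a_i+c},\qquad\tau=\frac{b_j'+c'}{b_j+c}
\]
do not depend on $i$ and $j$, and $c=t\tau c'$. So the two points $(a_i,a_i')$ lie on the line $\ell$ of slope $t$ through $(-c,-c')$. The two points $(b_j,b_j')$ lie on the line $\ell'$ of slope $\tau$ through the same point. The intercepts of $\ell$ and $\ell'$ are
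\begin{equation}\label{intercepts}
s=c'(t^2\tau-1),\qquad\sigma=c'(t\tau^2-1).
\end{equation}
Write $k_\ell=|\ell\cap(A\times A)|$, and call $\ell$ \textit{rich} if $k_\ell>n^{2/3}$.

\emph{Case 1: one of the lines is not rich.} By symmetry, let it be $\ell'$. The points $(-c,-c')$, $(a_1,a_1')$ and $(a_2,a_2')$ are distinct and collinear, and they lie in $(A\cup-A)^2$. By Lemma \ref{lem:ST}, they can be chosen in $O(n^4\log n)$ ways. They determine $\ell'$, after which there are at most $n^{4/3}$ choices for the other two points. This case contributes $O(n^{16/3}\log n)$.

\emph{Case 2: both lines are rich, and one has slope $1$ or intercept $0$.} Let that line be $\ell$, so that $t=1$ or $t^2\tau=1$. Given $\ell'$, there are at most three choices for $t$. If $t\tau^2\ne1$, then \eqref{intercepts} determines $c'$, and hence also $c$ and $\ell$. By Lemma \ref{lem:ST}, the number of such solutions is at most
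\[
3n^2\sum_{\ell'\text{ rich}}k_{\ell'}^2\ll n^2\cdot n^{10/3}.
\]
If $t\tau^2=1$, then necessarily $t=1$ and $\tau=\pm1$. There are then at most $2n$ choices for $(c,c',\ell,\ell')$, giving at most $2n^5$ solutions.

\emph{Case 3: both lines are rich, $t,\tau\ne1$ and $s,\sigma\ne0$.} By \eqref{intercepts}, the pair $(\ell,\ell')$ determines $c'$ and $c$, and it satisfies
\begin{equation}\label{conic}
\sigma(t^2\tau-1)-s(t\tau^2-1)=0.
\end{equation}
For fixed $(t,s)$, this is a conic in the $(\tau,\sigma)$-plane. The left side is linear in $\sigma$, and its two coefficients are coprime polynomials in $\tau$, because $s\ne0$ and $t^3\ne1$. So the conic is irreducible.

The monomials $\sigma$, $1$ and $\tau^2$ have coefficients $-1$, $s$ and $-st$. Hence different lines $\ell$ give different conics, and any two of these meet in at most four points. Exchanging $(t,s)$ with $(\tau,\sigma)$ preserves \eqref{conic}. It follows that any two of our points $(\tau,\sigma)$ lie together on at most four of the conics, and Lemma \ref{lem:PS} applies.

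Restrict to $k\le k_\ell<2k$ and $k'\le k_{\ell'}<2k'$, where $n^{2/3}\le k,k'\le n$. There are $O(n^4/k^3)$ conics and $O(n^4/k'^3)$ points. The number of solutions in this range is therefore
\[
\ll k^2k'^2\left(\frac{n^{16/3}}{k^2k'^2}+\frac{n^4}{k^3}+\frac{n^4}{k'^3}\right)\ll n^{16/3}.
\]
Summing over the $O(\log^2n)$ dyadic ranges completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We state the comparison of energies in a form which serves for both theorems. Let $A,C\subset\R$ each have $n\ge3$ elements, let $\psi:C\to\R^*$ be any function, and let $\iota\in\{1,-1\}$. Define
\[
f(a,b,c)=\psi(c)(a-c)(b-c)^\iota\qquad(c\in C,\ a,b\in A\setminus\{c\}).
\]
A \textit{rectangle} is a tuple $(a_1,a_2,b_1,b_2,c)$ with $c\in C$, $a_i,b_j\in A\setminus\{c\}$, $a_1\ne a_2$ and $b_1\ne b_2$. Its \textit{matrix} has the entries $x_{ij}=f(a_i,b_j,c)$.

\begin{lemma}\label{lem:compare}
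Let $X$ be the set of values of $f$, and let $Q$ be the number of ordered pairs of rectangles with the same matrix. Then
\[
|X|^3Q\gtrsim n^{12}.
\]
\end{lemma}

\begin{proof}
We may assume that $n$ is large. Fix $0<\e\le1/16$ and apply Lemma \ref{lem:shift} to $B=A\cup C$. For $c\in C$, let $V_c=U_c\cap(A-c)$. Then
\[
\sum_{c\in C}|V_c|\ge n^2-n-4\e n^2\ge n^2/2.
\]
So at least $n^3/4$ triples $(a,b,c)$ have $a-c,b-c\in V_c$. Let $\rho(x)$ count those with $f(a,b,c)=x$, and put
\[
P=\left\{x\in X:\rho(x)\ge\frac{n^3}{8|X|}\right\}.
\]
At least $n^3/8$ of the triples have their value in $P$.

We first bound $E^\times(P)$ from above. Write $V_c'=\{u^\iota:u\in V_c\}$. The function $\rho$ is a sum over $c$ of dilates of $1_{V_c}*1_{V_c'}$, and $1_P\le8|X|n^{-3}\rho$. Since $|P|\le n^3$, we can apply Corollary \ref{cor:conv} twice to get
\[
\|1_P*1_P\|_2\le\frac{8|X|}{n^3}\sum_{c\in C}\|1_{V_c}*1_{V_c'}*1_P\|_2\ll_\e\frac{|X|}{n^2}\,n^{1+12\e}|P|^{1/2}.
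\]
Thus
\begin{equation}\label{upper}
E^\times(P)\ll_\e|X|^3n^{-2+24\e}.
\end{equation}

For the lower bound, let $e_c$ be the number of pairs $(a,b)$ with $f(a,b,c)\in P$, so that $\sum_ce_c\ge n^3/8$. By two applications of the Cauchy--Schwarz inequality, at least $e_c^4/n^4$ quadruples $(a_1,a_2,b_1,b_2)$ have $f(a_i,b_j,c)\in P$ for all $i,j$. At most $2n^3$ of them have $a_1=a_2$ or $b_1=b_2$. Summing over $c$ and using convexity, we find $\gg n^5$ rectangles whose matrices have all their entries in $P$.

Each such matrix satisfies $x_{11}x_{22}=x_{12}x_{21}$, so there are at most $E^\times(P)$ different ones. The Cauchy--Schwarz inequality now gives $n^{10}\ll E^\times(P)\,Q$. Combining this with \eqref{upper} proves the lemma, since $\e$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $0\notin A$ and that $n=|A|\ge3$. Apply Lemma \ref{lem:compare} with $C=-A$, $\psi(c)=-c$ and $\iota=1$. Then $X$ is contained in $\{c(a+c)(b+c):a,b,c\in A\}$. Pairs of rectangles with the same matrix are solutions of \eqref{system}, so $Q\ll n^{16/3}\log^2n$ by Lemma \ref{lem:rect}. Hence
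\[
|X|^3\gtrsim n^{12-16/3}=n^{20/3},
\]
and therefore $|X|\gtrsim n^{2+2/9}$.
\end{proof}

\section{Sets with few ratios of differences}\label{sec:inverse}

For $R[A]$ there is no analogue of Lemma \ref{lem:rect}, and Lemma \ref{lem:compare} instead produces many very rich lines. We use the following quantitative form of a theorem of Elekes, due to Petridis, Roche-Newton, Rudnev and Warren.

\begin{theorem}[\cite{PRRW}, Theorem 2.3]\label{thm:PRRW}
Let $A\subset\R$ have $n$ elements. Suppose that $N$ lines, none horizontal or vertical, each contain at least $\alpha n$ points of $A\times A$, where $\alpha\le1$ and $\alpha n^{1/2}$ exceeds a suitable absolute constant. Then $E^+(A)\gg\alpha^{14}N^3$, or $E^\times(A-s)\gg\alpha^8nN^2$ for some $s\in\R$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:inverse}]
Let $n=|A|$. Since $E^+(A)\ge n^2$, we may assume that $n$ is large and $K\le n^{1/9}$. Lemma \ref{lem:compare}, with $C=A$, $\psi=1$ and $\iota=-1$, gives $Q\gtrsim n^6/K^3$.

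If two rectangles have the same matrix, then the five points $(c,c')$, $(a_i,a_i')$ and $(b_j,b_j')$ lie on one line, which is neither horizontal nor vertical. At least three of these points are distinct. So $Q\le\sum_\ell k_\ell^5$, where the sum is over such lines with $k_\ell\ge3$. By dyadic pigeonholing, for some $\alpha\le1$ there are $N$ of these lines with $\alpha n\le k_\ell<2\alpha n$, where
\[
\alpha^5N\gtrsim n/K^3.
\]
Lemma \ref{lem:ST} gives $N\ll n/\alpha^3$, so $\alpha\gtrsim K^{-3/2}\ge n^{-1/6}$ and Theorem \ref{thm:PRRW} applies. Its two alternatives give, respectively,
\[
E^+(A)\gg(\alpha^5N)^3\gtrsim\frac{n^3}{K^9},\qquad E^\times(A-s)\gg n(\alpha^5N)^2\gtrsim\frac{n^3}{K^6}.\qedhere
\]
\end{proof}

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

It remains to prove Lemmas \ref{lem:stable} and \ref{lem:kernel}. The first proof begins by differentiating an entropy inequality twice, a step familiar from the study of maximal correlation (see \cite{AGKN}).

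\begin{proof}[Proof of Lemma \ref{lem:stable}]
Norms here are taken in $L^2(p)$. We claim that for complex functions $f=f(x)$ and $g=g(y)$, with $z=(\E f+\E g)/2$,
\begin{equation}\label{gap}
\|f-z\|^2+\|g-z\|^2\le\e^{-1}\|f-g\|^2.
\end{equation}
Subtracting the means from $f$ and $g$ lowers the left side by $\frac12|\E f-\E g|^2$ and lowers $\|f-g\|^2$ by twice that amount. So it suffices to treat real $f,g$ of mean zero.

Put $\varphi=f+g$. For small $t$, the law $p$ is the average of the laws $(1\pm t\varphi)p$. For any function $q$ of $(x,y)$, the entropy $H(q)$ exceeds the average of the two perturbed entropies by $\frac12t^2\|\E(\varphi\mid q)\|^2+O(t^4)$. Stability therefore gives
\[
\|\E(\varphi\mid x)\|^2+\|\E(\varphi\mid y)\|^2\le(2-\e)\|\varphi\|^2.
\]
Since $\|\varphi\|^2=\langle f,\E(\varphi\mid x)\rangle+\langle g,\E(\varphi\mid y)\rangle$, the Cauchy--Schwarz inequality yields $\|f+g\|^2\le(2-\e)(\|f\|^2+\|g\|^2)$. Now \eqref{gap} follows from the parallelogram law.

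Fix a place $v$, and write $X=\log|x|_v$, $Y=\log|y|_v$ and $\xi=Y-X$. For a real random variable $\xi$, let $\Lambda(\xi)=\E|\xi-\xi'|$, where $\xi'$ is an independent copy. The place $v$ contributes $\frac12n_v\Lambda(\xi)$ to $h(\lambda,\lambda)$, so we can prove both inequalities one place at a time.

Choose $\xi_0$ with $\E|\xi-\xi_0|\le\Lambda(\xi)$. Apply \eqref{gap} to the indicators of $X>t$ and $Y-\xi_0>t$, and integrate over $t$. This gives $\frac12(\Lambda(X)+\Lambda(Y))\le\e^{-1}\Lambda(\xi)$. Choosing $\alpha_v,\beta_v$ with $\E|X-\alpha_v|\le\Lambda(X)$ and $\E|Y-\beta_v|\le\Lambda(Y)$ proves \eqref{spread}.

For \eqref{contract}, we use the formula $\Lambda(\xi)=\frac2\pi\int_0^\infty\Var(e^{is\xi})s^{-2}\,ds$. Put
\[
V(s)=\Var\E(e^{is\xi}\mid x)+\Var\E(e^{is\xi}\mid y),\qquad\gamma(s)=1-|\E e^{is\xi}|.
\]
Then $\Var(e^{is\xi})\le2\gamma(s)$. By the law of total variance, it is enough to show that
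\begin{equation}\label{goal}
\int_0^\infty\frac{V(s)}{s^2}\,ds\ge\frac{\e^2}9\int_0^\infty\frac{\gamma(s)}{s^2}\,ds.
\end{equation}

Fix $s$. Let $f=e^{isX}$, and let $g$ be $e^{isY}$ times a constant of modulus one, chosen so that $\chi=g\bar f$ has mean $1-\gamma$. Then
\[
2\gamma=\|g-f\|^2=\E\bigl((1-\bar\chi)\,g\,\overline{(g-z)}\bigr)+\E\bigl((1-\chi)\,f\,\overline{(f-z)}\bigr).
\]
Condition the first term on $y$ and the second on $x$. The Cauchy--Schwarz inequality and \eqref{gap} give $2\gamma\le(V+2\gamma^2)^{1/2}(2\gamma/\e)^{1/2}$. Hence $V(s)\ge\e\gamma(s)$ whenever $\gamma(s)\le\e/2$.

If $\gamma$ never reaches $\e/2$, we are done. Otherwise let $s_0>0$ be the first point where it does. The function $\sqrt{2\gamma(s)}$ is the distance from $e^{is\xi}$ to the constants of modulus one, so it is subadditive. Thus $\gamma(s)+\gamma(s_0-s)\ge\e/4$ for $0\le s\le s_0$, and
\[
\int_0^{s_0}\frac{\gamma(s)}{s^2}\,ds\ge\frac\e{8s_0}\ge\frac\e8\int_{s_0}^\infty\frac{\gamma(s)}{s^2}\,ds.
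\]
So $[0,s_0]$ carries at least a proportion $\e/9$ of the integral on the right of \eqref{goal}. On this interval $V\ge\e\gamma$, and \eqref{goal} follows.
\end{proof}

The second proof smooths point masses over small circles, as in the equidistribution theory of points of small height \cite{FR}.

\begin{proof}[Proof of Lemma \ref{lem:kernel}]
For $a\ne b$, the product formula gives
\[
h\Bigl(\frac{a-c}{b-c}\Bigr)=\sum_vn_vg_v(a,b),\qquad g_v(a,b)=\log\frac{\max\{|a-c|_v,|b-c|_v\}}{|a-b|_v}.
\]
Fix $v$, and write
\[
\rho_a=\min\{r_v(a),|a-c|_v\},\qquad e_v(a,b)=\log^+\frac{\max\{\rho_a,\rho_b\}}{|a-b|_v}.
\]
We construct a positive semidefinite matrix $\kappa_v$ such that
\begin{gather*}
-e_v(a,b)-2\theta\delta_v\le\kappa_v(a,b)-g_v(a,b)\le2\theta\delta_v\qquad(a\ne b),\\
\kappa_v(a,a)\le\log\frac{|a-c|_v}{\rho_a}+\delta_v\Bigl(\log\frac1\theta+2\theta\Bigr).
\end{gather*}
Only finitely many $\kappa_v$ are then non-zero, and $\kappa=\sum_vn_v\kappa_v$ has the required properties.

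Let $v$ be non-archimedean, and recall the measure $\omega_v$ from the proof of Lemma \ref{lem:descent}. The discs containing $a$ and $b$ but not $c$ have measure $g_v(a,b)$. Let $\mathcal D_a$ be the family of discs of radius at least $\rho_a$ which contain $a$ but not $c$. Then $\kappa_v(a,b)=\omega_v(\mathcal D_a\cap\mathcal D_b)$ is a Gram matrix with diagonal $\log(|a-c|_v/\rho_a)$. Off the diagonal, the restriction on the radius removes measure at most $e_v(a,b)$, as required.

Let $v$ be archimedean, and work in $\mathbb C$. Write $[\sigma,\sigma']=\iint\log|z-z'|\,d\sigma\,d\sigma'$. Let $\sigma_a$ be the uniform probability measure on the circle with centre $a$ and radius $\theta\rho_a$. Let $\tau_a$ be the uniform probability measure on the circle with centre $c$ through $a$. Define
\[
\kappa_v(a,b)=-[\sigma_a-\tau_a,\sigma_b-\tau_b].
\]
This matrix is positive semidefinite, because $[\sigma,\sigma]\le0$ whenever $\sigma$ is the difference of two compactly supported measures of equal mass and finite logarithmic energy \cite[Lemma I.1.8]{SaT}.

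The mean of $\log|z-z'|$ over the circle $|z'-z_0|=r$ is $\log\max\{|z-z_0|,r\}$. Put $l=\log\max\{|a-c|,|b-c|\}$. Then, for all $a$ and $b$,
\[
[\tau_a,\tau_b]=l,\qquad l\le[\sigma_a,\tau_b]\le l+\theta,\qquad[\sigma_a,\sigma_a]=\log(\theta\rho_a).
\]
For $a\ne b$ we also have
\[
0\le[\sigma_a,\sigma_b]-\log|a-b|\le\log\Bigl(1+\frac{\theta(\rho_a+\rho_b)}{|a-b|}\Bigr)\le e_v(a,b)+2\theta.
\]
Expanding $\kappa_v(a,b)$ gives the stated bounds.
\end{proof}

\end{document}
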